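\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\nneg}{\mathbb{R}_+}
\newcommand{\pos}{(0,\infty)}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\msr}{\mathbf{M}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\lmb}{\lambda}
\newcommand{\Lmb}{\Lambda}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\cli}{\mathcal{I}}
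\newcommand{\cln}{\mathcal{N}}
\newcommand{\clu}{\mathcal{U}}
\newcommand{\clz}{\mathcal{Z}}
\newcommand{\cloz}{\overline{\mathcal{Z}}}
\newcommand{\cloy}{\overline{\mathcal{Y}}}
\newcommand{\oz}{\overline{Z}}
\newcommand{\oy}{\overline{Y}}

\begin{document}

\title{Fluid Limits and Steady States of Bandwidth-Sharing\\ Networks with Rate Constraints and Arbitrary Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study bandwidth-sharing networks with rate constraints and impatient flows in the large capacity regime. The size and the patience time of a flow have a general joint distribution with finite means. Remerova, Reed \& Zwart (2014) proved convergence to a fluid model for initial states that are either empty, or positive and Lipschitz. They proved convergence of the stationary distributions for monotone networks, a class that contains trees but not the two-link linear network.

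We remove both restrictions. The fluid limit theorem holds for every admissible initial state. In every network, the stationary distributions concentrate on the fixed points of the fluid model. Under a mild condition, which holds for instance when sizes and patience times are independent, a unique fixed point attracts all fluid model solutions, and with Poisson arrivals the fluid approximation is valid uniformly over all times. Finally, under a non-degeneracy condition, the mean square error of the fixed-point approximation is of exact order $1/r$, where $r$ is the scale of the network. The main tool is a dissipation inequality for a single route served at an arbitrary time-varying rate.

\vspace{1ex}\textit{Keywords:} bandwidth-sharing, rate constraints, impatience, fluid limits, global stability, interchange of limits, rate of convergence.

\vspace{1ex}\textit{MSC2020:} Primary 60K25, 60F17; Secondary 90B15, 90B22.
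\end{abstract}

\section{Introduction}
In the bandwidth-sharing networks of Massouli\'e \& Roberts~\cite{MR00}, flows occupy several links at once, and link capacities are divided among them so as to maximize a utility. Stationary distributions of such networks are rarely explicit. This has motivated fluid approximations, see Kelly \& Williams~\cite{KW04}, Gromoll \& Williams~\cite{GW09} and Borst {\it et al.}~\cite{BEZ14}, and Gromoll {\it et al.}~\cite{GRZ08} for a single link with impatience. Reed \& Zwart~\cite{RZ14} incorporated individual rate constraints and let capacities and arrival rates grow large. They derived fluid and diffusion approximations under Markovian assumptions.

Our starting point is the work of Remerova (Frolkova), Reed \& Zwart~\cite{RRZ14}, who treat the same regime with general distributions. They show that the scaled measure-valued state descriptors are tight and that the limit points solve a fluid model equation. They prove uniqueness of the solution, and hence convergence, in two cases: when all routes are initially empty, and when none is empty and the initial sizes have a Lipschitz distribution function. They also prove that a unique fixed point attracts all fluid model solutions and is the limit of the scaled stationary distributions, provided the network is {\it monotone}, meaning that additional flows never increase any transfer rate. Monotonicity fails already for two links and three routes.

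The later results for general distributions that we know of concern neighboring models. Paganini {\it et al.}~\cite{PTFA12} and Fu \& Williams~\cite{FW20,FW22} construct Lyapunov functions for subcritical and critical fluid models under policies of $\alpha$-fair type, without impatience or rate constraints. Loeser~\cite{Loeser26} obtains process-level fluid and diffusion limits for an overloaded multiclass processor-sharing queue with impatience. That model has a single link, and uniqueness is again proved under Lipschitz assumptions.

Our first main result is the fluid limit theorem without the extra assumptions on the initial state (Theorems~\ref{th:unique} and~\ref{th:fluid}). The proof combines an $L^1$ estimate, in the spirit of Bressan's~\cite{Bressan88} treatment of discontinuous differential equations, with a Nagumo-type weight for the routes that start empty.

Our second main result is that monotonicity is not needed. For all topologies, utilities and loads, the scaled stationary distributions concentrate on the set of fixed points (Theorem~\ref{th:stat}). All fluid model solutions approach this set in time average, and in the ordinary sense under either of two mild conditions (Theorem~\ref{th:stable}). If moreover the fixed point is unique and arrivals are Poisson, the fluid limit is uniform in time.

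Our third main result identifies the accuracy of the fixed-point approximation. If flows may abandon even when served at the maximum rate, and the utilities have negative second derivatives, then the stationary population is at $L^2$-distance of exact order $\sqrt r$ from $r$ times the fixed point (Theorem~\ref{th:rate}). This needs only finite means and no densities, and it allows critically loaded links.

The last two results come from two opposing inequalities. The first is the optimality condition for the allocation, which has been used in stability proofs since Bonald \& Massouli\'e~\cite{BM01}, and also in~\cite{PTFA12,FW20,FW22}. The second, Lemma~\ref{lem:diss}, is the new ingredient. It bounds the bandwidth used by a route while its rate is above or below a given level~$c$, by comparing a flow of size $B$ and patience $D$ with a patient flow of size $B\wedge cD$. Combining inequalities in this way is a passivity argument; compare Zames \& Falb~\cite{ZF68} and, for congestion control, Wen \& Arcak~\cite{WA04}.

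Sections~\ref{sec:model} and~\ref{sec:fluid} present the stochastic and fluid models. Sections~\ref{sec:limit} and~\ref{sec:stat} state the limit theorems. The proofs occupy Sections~\ref{sec:pf_fluid}--\ref{sec:pf_rate}, and two auxiliary lemmas are proved in the Appendix. Results of~\cite{RRZ14} are quoted with the numbering of the arXiv version.

\paragraph{Notation} We write $\nneg=[0,\infty)$, $\wedge$ for the minimum, and $x^+$ for the positive part. For vectors, $\|x\|$ is the maximum norm, $x\cdot y$ the scalar product and $x\ast y$ the coordinate-wise product. For a random vector, $\|X\|_2:=(\ex\|X\|^2)^{1/2}$. The space $\msr$ of finite Borel measures on $\nneg^2$ carries the weak topology, and $\la f,\xi\ra:=\int f\dd\xi$. On $\msr^I$ we use the maximum $\dist$ of the coordinate-wise Prokhorov distances. Convergence in distribution is denoted by $\Rightarrow$. The letters $K$ and $\kappa$ denote finite positive constants that may change from line to line and never depend on time or on $r$.

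\section{Stochastic model}\label{sec:model}
The model is that of~\cite{RRZ14}.

\paragraph{Network structure} There are $J$ links with capacities $C\in\pos^J$, and $I$ routes. The entry $A_{ji}$ of the incidence matrix $A$ is $1$ if route $i$ uses link $j$, and $0$ otherwise. The rate of a flow on route $i$ cannot exceed $m_i\in\pos$.

\paragraph{Bandwidth-sharing policy} The utilities $\clu_i$ are strictly increasing, strictly concave and twice differentiable on $\pos$, with $\clu_i'(0+)=\infty$. Given a population $z\in\nneg^I$, each flow on route $i$ is served at rate $\lmb_i(z)$, where $\lmb(z)$ solves
\[
\text{maximize}\quad\sum\nolimits_{i\colon z_i>0}z_i\,\clu_i(\lmb_i)\quad\text{subject to}\quad A(\lmb\ast z)\le C,\quad 0\le\lmb\le m,
\]
and $\lmb_i(z):=0$ if $z_i=0$. Put $\Lmb(z):=\lmb(z)\ast z$. For $z\in\pos^I$ all rates are positive, and the Karush--Kuhn--Tucker theorem provides $p\in\nneg^J$ and $q\in\nneg^I$ with
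\begin{equation}\label{eq:kkt}
\clu_i'(\lmb_i(z))=(A^\top p)_i+q_i\ \text{ for all }i,\qquad p\cdot(C-A\Lmb(z))=0,\qquad q\cdot(m-\lmb(z))=0.
\end{equation}
We call any such $(p,q)$ {\it multipliers at $z$}. They need not be unique. The next lemma, proved in the Appendix, controls the rates uniformly up to the boundary of the orthant.

\begin{lemma}\label{lem:rates}
\textup{(i)} For all $z,z'\in\pos^I$ and all $i$, we have $z_i'|\lmb_i(z')-\lmb_i(z)|\le K\|z'-z\|$, where $K$ depends only on $A$ and $m$.

\textup{(ii)} For every $M>0$ there is an $a=a(M)>0$ such that $\lmb_i(z)\ge a$ for all $i$ and $z\in(0,M]^I$. The multipliers at such $z$ are uniformly bounded.
\end{lemma}

\paragraph{Stochastic assumptions} Finitely many flows are present at time zero. New flows arrive to the routes according to independent counting processes $E_i(\cdot)$. Their sizes and patience times are independent across flows and independent of the arrivals. On route $i$ they are distributed as a $\pos^2$-valued pair $(B_i,D_i)$ with law $\theta_i$ and finite means. The two coordinates may be dependent. A flow leaves when the service it has received reaches its size or its sojourn time reaches its patience time.

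\paragraph{State descriptor} The measure $\clz_i(t)\in\msr$ has a unit atom at (residual size, residual patience time) for each flow present on route $i$ at time $t$. Its total mass is $Z_i(t)$.

\section{Fluid model}\label{sec:fluid}
The data consist of arrival rates $\eta\in\pos^I$, the laws $\theta_i$, and an initial state $\zeta^0\in\msr^I$ with total masses $z^0$. As in~\cite{RRZ14}, the initial state is always {\it admissible}: both marginals of each $\zeta_i^0$ are free of atoms. Put
\[
\sigma_i:=\eta_i\ex D_i,\qquad g_i(c):=\eta_i\ex(B_i\wedge cD_i).
\]

\begin{definition}
A continuous function $\zeta\colon\nneg\to\msr^I$ with total masses $z(\cdot)$ is a {\it fluid model solution (FMS)} if, for all $i$, $t\ge0$ and Borel sets $G\subseteq\nneg^2$,
\begin{equation}\label{eq:fms}
\zeta_i(t)(G)=\zeta_i^0\bigl(G+(S_i(0,t),t)\bigr)+\eta_i\int_0^t\theta_i\bigl(G+(S_i(s,t),t-s)\bigr)\dd s,
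\end{equation}
where $S_i(s,t):=\int_s^t\lmb_i(z(u))\dd u$.
\end{definition}

Since $0\le\lmb_i\le m_i$, every FMS satisfies
\begin{equation}\label{eq:bounds}
\eta_i\ex(B_i/m_i\wedge D_i\wedge t)\le z_i(t)\le z_i^0+\sigma_i.
\end{equation}
By Lemma~\ref{lem:rates}, its rates are bounded away from zero on $\pos$. Hence $S_i(\cdot,t)$ is strictly decreasing, and $\zeta(t)$ is admissible. By~\eqref{eq:fms}, $\zeta(t+\cdot)$ is an FMS with initial state $\zeta(t)$.

\paragraph{Uniqueness of an FMS} The following result extends~\cite[Theorem~1]{RRZ14} to all data. In particular, some routes may be empty while others carry singular measures.

\begin{theorem}\label{th:unique}
For every admissible initial state there is exactly one FMS.
\end{theorem}

\paragraph{Invariant FMS's} By~\cite[Section~3]{RRZ14}, the invariant (constant) FMS's $\zeta^*$ correspond one-to-one to the {\it fixed points}, that is, the vectors $z^*\in\pos^I$ with
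\[
\Lmb_i(z^*)=g_i(\lmb_i(z^*))\quad\text{for all }i.
\]
The correspondence is $\zeta_i^*(G)=\eta_i\int_0^\infty\theta_i(G+(\lmb_i(z^*)s,s))\dd s$. Let $\cli\subset\msr^I$ be the set of invariant FMS's. It is non-empty by Brouwer's theorem, applied to the map $z\mapsto(g_i(\lmb_i(z))/\lmb_i(z))_i$ of the box $\prod_i[g_i(m_i)/m_i,\sigma_i]$ into itself. It is a single point if $\operatorname{ess\,inf}(D_i/B_i)\le1/m_i$ for all $i$, but in general it can be a continuum~\cite[Theorems~2 and~4]{RRZ14}.

\paragraph{Asymptotic behavior of FMS's} Some of our statements use one of the following conditions.
\begin{itemize}
\item[(S.1)] $\ex(B_i\wedge D_i)^2<\infty$ for all $i$.
\item[(S.2)] $\pr\{B_i>m_iD_i\}>0$ and $\clu_i''<0$ on $(0,m_i]$ for all $i$.
\end{itemize}
Condition (S.1) holds if, on each route, $B_i$ or $D_i$ has finite variance. It also holds if $B_i$ and $D_i$ are independent, because $(B_i\wedge D_i)^2\le B_iD_i$. Condition (S.2) implies that the fixed point is unique.

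\begin{theorem}\label{th:stable}
In any network, the bandwidth allocation $\Lmb^*:=\Lmb(z^*)$ is the same for all fixed points $z^*$, and every FMS has the following properties.
\begin{itemize}
\item[\textup{(i)}] For every $\eps>0$, $\ T^{-1}\int_0^T\ind\{\dist(\zeta(t),\cli)>\eps\}\dd t\to0$ as $T\to\infty$.
\item[\textup{(ii)}] Under \textup{(S.1)} or \textup{(S.2)}, $\dist(\zeta(t),\cli)\to0$ as $t\to\infty$.
\item[\textup{(iii)}] Under \textup{(S.1)}, if $\int(b\wedge d)\dd\zeta_i^0(b,d)<\infty$ for all $i$, then $\zeta(t)$ converges to a single element of~$\cli$.
\end{itemize}
\end{theorem}

\begin{remark}
If both (S.1) and (S.2) fail, we do not know whether the conclusion of (ii) always holds. For monotone networks with a unique fixed point it does, by~\cite[Corollary~1]{RRZ14}. Our convergence result for stationary distributions needs neither condition.
\end{remark}

\paragraph{Example: Linear network} Take two links of unit capacity and logarithmic utilities. Routes $1$ and $2$ use links $1$ and $2$ respectively, and route $3$ uses both. When $z_i>1/m_i$ for all $i$,
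\[
\lmb_1(z)=\frac{z_1+z_2}{z_1(z_1+z_2+z_3)},
\]
which increases with $z_2$. So this network is not monotone, and the stability and steady-state convergence results of~\cite{RRZ14} do not apply to it.

\section{Sequence of stochastic models and fluid limit theorem}\label{sec:limit}
\paragraph{Large capacity scaling} Consider models indexed by a sequence $r\to\infty$, and put $\cloz^r:=\clz^r/r$ and $\oz^r:=Z^r/r$. We make the assumptions of~\cite{RRZ14}:
\begin{itemize}
\item[(A.1)] $A$, $m$ and the utilities do not depend on $r$;
\item[(A.2)] $C^r=rC$;
\item[(A.3)] $E^r(\cdot)/r$ converges in distribution to $t\mapsto t\eta$, where $\eta\in\pos^I$;
\item[(A.4)] $(B_i^r,D_i^r)\Rightarrow(B_i,D_i)$, $\ex B_i^r\to\ex B_i$ and $\ex D_i^r\to\ex D_i$, with $(B_i,D_i)$ as in Section~\ref{sec:model};
\item[(A.5)] $\cloz^r(0)\Rightarrow\zeta^0$, a random element of $\msr^I$;
\item[(A.6)] $\zeta^0$ is a.s. admissible.
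\end{itemize}
By (A.1) and (A.2), the rate vector of the $r$-th model at time $t$ is $\lmb(\oz^r(t))$. For long-time results we strengthen (A.3) to
\begin{itemize}
\item[(A$'$.3)] the $E_i^r(\cdot)$ are Poisson processes with rates $\eta_i^r$, and $\eta^r/r\to\eta\in\pos^I$.
\end{itemize}

\paragraph{Fluid limit theorem} We use the following known result.

\begin{proposition}[{\cite[Theorem~5]{RRZ14}}]\label{pr:rrz}
Under \textup{(A.1)--(A.6)}, the processes $\cloz^r(\cdot)$ are tight in the Skorokhod $J_1$-topology, and every weak limit point is a.s. an FMS for the data $(\eta,\theta,\zeta^0)$.
\end{proposition}

We strengthen it in two ways.

\begin{theorem}\label{th:fluid}
Assume \textup{(A.1)--(A.6)}, and let $\zeta(\cdot)$ be the FMS with initial state $\zeta^0$.
\begin{itemize}
\item[\textup{(i)}] $(\cloz^r,\oz^r)(\cdot)\Rightarrow(\zeta,z)(\cdot)$ in the Skorokhod $J_1$-topology.
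\item[\textup{(ii)}] Suppose also that \textup{(A$'$.3)} holds and $\zeta^0$ is deterministic. If \textup{(S.2)} holds, or if \textup{(S.1)} holds and the fixed point is unique, then for every $\eps>0$,
\[
\lim_{r\to\infty}\ \sup_{t\ge0}\ \pr\{\dist(\cloz^r(t),\zeta(t))>\eps\}=0.
\]
\end{itemize}
\end{theorem}

\section{Convergence of stationary distributions}\label{sec:stat}
With Poisson arrivals, the state descriptor has a unique stationary distribution~\cite[Section~5]{RRZ14}. A stationary version indexed by $t\in\real$ is obtained as follows. Extend the arrivals to $\real$, and consider the $M/G/\infty$ queue in which every flow stays for its whole patience time. This queue is a.s. empty at arbitrarily early times. Start the network empty at any of these times; the resulting paths are consistent.

Let $(\cloy^r,\oy^r)$ have the stationary distribution of $(\cloz^r,\oz^r)$. The last assertion of the next theorem was proved for monotone networks in~\cite[Theorem~6]{RRZ14}.

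\begin{theorem}\label{th:stat}
Assume \textup{(A.1), (A.2), (A$'$.3)} and \textup{(A.4)}. Then the sequence $\cloy^r$ is tight, every weak limit point a.s. belongs to $\cli$, and $\Lmb(\oy^r)\Rightarrow\Lmb^*$. In particular, if the fixed point is unique, then $(\cloy^r,\oy^r)\Rightarrow(\zeta^*,z^*)$.
\end{theorem}

Under (S.2) we can determine the order of the error.

\begin{theorem}\label{th:rate}
Assume \textup{(A.1), (A.2)} and \textup{(S.2)}. Let the arrivals be Poisson with $\eta^r=r\eta$, and let $\theta^r=\theta$. Then there are constants $0<\kappa\le K<\infty$ such that, for all large $r$,
\[
\frac{\kappa}{r}\le\ex\|\oy^r-z^*\|^2\le\frac Kr.
\]
\end{theorem}

\section{Proof of fluid model properties}\label{sec:pf_fluid}
For a bounded measurable function $\mu\colon\nneg\to\nneg$, define
\[
\tau_\mu(b):=\inf\Bigl\{u\ge0\colon\int_0^u\mu(s)\dd s\ge b\Bigr\},\qquad f_\mu(b,d):=\tau_\mu(b)\wedge d,
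\]
with $\inf\varnothing=\infty$. If $\mu$ is the rate of a route read forward from time zero, then $f_\mu(b,d)$ is the departure time of an initial flow with size $b$ and patience $d$. If $\mu$ is the rate read backward from time $t$, then such a flow arriving at time $t-u$ is present at time $t$ exactly when $u<f_\mu(b,d)$. See the Appendix for the proof of the following estimate.

\begin{lemma}\label{lem:f}
If $\mu'\ge a>0$ a.e., then $|f_\mu(b,d)-f_{\mu'}(b,d)|\le a^{-1}\int_0^d|\mu(s)-\mu'(s)|\dd s$.
\end{lemma}

\subsection{Proof of Theorem~\ref{th:unique}}
For existence, apply Proposition~\ref{pr:rrz} to networks with Poisson arrivals and deterministic initial states whose scaled versions converge to $\zeta^0$.

Let $z^1,z^2$ be the total masses of two FMS's with the same data. By~\eqref{eq:fms}, an FMS is determined on $[0,t]$ by its total masses there. By continuity and a time shift, it is therefore enough to show that $z^1=z^2$ near zero. For $t\le1$ put
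\[
N(t):=\int_0^t\|z^1(s)-z^2(s)\|\dd s,\qquad\Delta_i(t):=\int_0^t|\lmb_i(z^1(s))-\lmb_i(z^2(s))|\dd s.
\]
The rates of both solutions are at least some $a>0$ on $\pos$.

The new flows contribute $\eta_i\ex f_\mu(B_i,D_i\wedge s)$ to the mass at time $s$, where $\mu$ is the rate read backward from $s$. On $\{B_i>m_is\}$ the integrand does not depend on $\mu$. By Lemma~\ref{lem:f}, the two contributions differ by at most $\eta_i\pr\{B_i\le m_is\}\Delta_i(s)/a$.

An initial flow at $(b,d)$ is present in exactly one of the two solutions during a subset of $[0,t]$ of length at most $\Delta_i(t)/a$, again by Lemma~\ref{lem:f}. This subset is empty if $b>m_it$. Integrating over time, we get
\[
N(t)\le\frac1a\sum_i\Bigl(\zeta_i^0([0,m_it]\times\nneg)+t\eta_i\pr\{B_i\le m_it\}\Bigr)\Delta_i(t).
\]
Hence there is a non-decreasing function $\eps(\cdot)$ with $\eps(0+)=0$ such that
\begin{equation}\label{eq:N}
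N(t)\le\eps(t)\Bigl(\sum_{i\colon z_i^0>0}\Delta_i(t)+t\sum_{i\colon z_i^0=0}\Delta_i(t)\Bigr).
\end{equation}

If $z_i^0>0$, then $z_i^1\ge\kappa$ on $[0,1]$, and Lemma~\ref{lem:rates} gives $\Delta_i(t)\le KN(t)$. For small $t$ we can thus absorb the first sum in~\eqref{eq:N} into the left-hand side:
\begin{equation}\label{eq:N2}
N(t)\le2\eps(t)\,t\sum_{i\colon z_i^0=0}\Delta_i(t).
\end{equation}
Since $\Delta_i(t)\le m_it$, the quantity $n(t):=\sup_{0<s\le t}N(s)/s^2$ is finite. By~\eqref{eq:bounds}, $z_i^1(s)\ge\kappa s$ on $[0,1]$. Lemma~\ref{lem:rates} and integration by parts now give
\[
\Delta_i(t)\le K\int_0^t\frac{N'(s)}{s}\dd s=K\Bigl(\frac{N(t)}t+\int_0^t\frac{N(s)}{s^2}\dd s\Bigr)\le2Kt\,n(t).
\]
Substituting in~\eqref{eq:N2} yields $n(t)\le K\eps(t)n(t)$. So $n(t)=0$ for small $t$. \qed

\subsection{Rate paths and entire solutions}
From now on fix $M\ge\|\sigma\|+1$ and $a=a(M)$. When an FMS is under discussion, we also take $M\ge\|z^0\|+\|\sigma\|$.

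A {\it rate path} is any measurable function $\ell\colon\real\to\prod_i[a,m_i]$. Given $\ell$, write $S_i(s,t):=\int_s^t\ell_i(u)\dd u$, and define the state that it produces and the total mass of that state:
\[
\zeta_i^\ell(t)(G):=\eta_i\int_{-\infty}^t\theta_i\bigl(G+(S_i(s,t),t-s)\bigr)\dd s,\qquad F_i\ell(t):=\eta_i\ex f_{\ell_i(t-\cdot)}(B_i,D_i).
\]
The rate constraints and Lemma~\ref{lem:f} give
\begin{gather}
g_i(m_i)/m_i\le F_i\ell(t)\le\sigma_i,\label{eq:F1}\\
|F_i\ell(t)-F_i\ell'(t)|\le\frac{\eta_i}a\int_0^\infty\pr\{D_i>u\}\,|\ell_i(t-u)-\ell'_i(t-u)|\dd u.\label{eq:F2}
\end{gather}
If $x$ is a primitive of $\ell_i$, then $t-\tau_{\ell_i(t-\cdot)}(b)=x^{-1}(x(t)-b)$ is non-decreasing and $(m_i/a)$-Lipschitz in $t$. Hence the functions $F\ell$ are uniformly Lipschitz. They form a relatively compact, shift-invariant family for locally uniform convergence.

An {\it entire solution} is a continuous function $y\colon\real\to(0,M]^I$ such that $y=F\ell$ for the rate path $\ell=\lmb(y(\cdot))$. By~\eqref{eq:F1} and~\eqref{eq:F2}, the entire solutions form a compact set. For a constant path, $F_i\ell=g_i(\ell_i)/\ell_i$. So an entire solution with constant rates is constant, and the constant entire solutions are exactly the fixed points.

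\subsection{A dissipation inequality}
Fix a fixed point $z^*$ and multipliers $(p^*,q^*)$ at $z^*$. Write $\lmb^*=\lmb(z^*)$ and $\Lmb^*=\Lmb(z^*)$; we do not yet use that $\Lmb^*$ is independent of $z^*$. The function
\[
\phi_i(x):=\clu_i'(\lmb_i^*)-\clu_i'(x),\qquad x\in[a,m_i],
\]
is continuous and strictly increasing. For a rate path $\ell$, define
\[
W_i(t):=\bigl(\phi_i(\ell_i(t))-q_i^*\bigr)\bigl(\ell_i(t)F_i\ell(t)-\Lmb_i^*\bigr).
\]
Utility maximization bounds $\sum_iW_i$ from above.

\begin{lemma}\label{lem:net}
Suppose that $\ell(t)=\lmb(z)$ for some $t$ and some $z\in(0,M]^I$. Let $(p,q)$ be multipliers at $z$, let $(p',q')$ be any multipliers at $z^*$, and put $v:=A^\top(p'-p)$. Then
\begin{gather}
\sum\nolimits_iv_i\bigl(\ell_i(t)F_i\ell(t)-\Lmb_i^*\bigr)\le K\|v\|\,\|z-F\ell(t)\|,\label{eq:net1}\\
W_i(t)\le v_i\bigl(\ell_i(t)F_i\ell(t)-\Lmb_i^*\bigr)\quad\text{whenever }q_i'=q_i^*.\label{eq:net2}
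\end{gather}
In particular, $\sum_iW_i(t)\le K\|z-F\ell(t)\|$.
\end{lemma}

\begin{proof}
By~\eqref{eq:kkt},
\[
v\cdot(\Lmb(z)-\Lmb^*)=p'\cdot(A\Lmb(z)-C)+p\cdot(A\Lmb^*-C)\le0.
\]
As $\Lmb(z)=\ell(t)\ast z$, this gives~\eqref{eq:net1}. Also by~\eqref{eq:kkt}, $v_i=\phi_i(\ell_i(t))-q_i'+q_i$. If $q_i>0$, then $\ell_i(t)=m_i$, and so $\ell_i(t)F_i\ell(t)\ge g_i(m_i)\ge\Lmb_i^*$ by~\eqref{eq:F1}. This gives~\eqref{eq:net2}. For the last claim, take $(p',q')=(p^*,q^*)$ and recall that the multipliers are bounded.
\end{proof}

We next bound the time integral of each $W_i$ from below. For $c,x\in[a,m_i]$, let
\[
h_{i,c}(x):=\begin{cases}(x/c-1)^+,&c>\lmb_i^*,\\(1-x/c)^+,&c\le\lmb_i^*.\end{cases}
\]
Apart from the endpoints, $h_{i,c}(x)>0$ exactly when $c$ lies between $\lmb_i^*$ and $x$. Put $\gamma_i:=\eta_i\ex[D_i\ind\{B_i>m_iD_i\}]$ and
\begin{align*}
\Phi_i(x)&:=\int_a^{m_i}h_{i,c}(x)\dd\phi_i(c),\qquad H_i(x):=\Phi_i(x)+q_i^*(1-x/m_i),\\
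\Psi_i(x)&:=\int_{\lmb_i^*}^x(g_i(c)-\Lmb_i^*)\dd\phi_i(c)+q_i^*\gamma_i(m_i-x),\\
\Gamma_i(x,x')&:=\int_a^{m_i}h_{i,c}(x)\,\ind\{h_{i,c}(x')=0\}\dd\phi_i(c).
\end{align*}
The integral in $\Psi_i$ is oriented. The measure $\mathrm d\phi_i$ has full support and no atoms, so these functions are continuous and non-negative. Both $\Phi_i$ and $H_i$ vanish at $\lmb_i^*$ and nowhere else. Moreover,
\begin{equation}\label{eq:Gamma}
\Gamma_i(x,x')=0\quad\text{if and only if $x$ lies in the closed interval between $\lmb_i^*$ and $x'$.}
\end{equation}
Choose $\delta>0$ with $\pr\{B_i\wedge aD_i>2m_i\delta\}>0$ for all $i$. Introduce the integrable kernel $k(u):=\sum_i\eta_i\pr\{B_i\wedge m_iD_i>au\}$, and put
\[
\cld_i(t):=\int_{t-\delta}^t\Gamma_i(\ell_i(s),\ell_i(t))\dd s,\qquad
\clb_i(t_0,t_1):=\int_{t_0}^{t_1}\!\int_{-\infty}^{t_0}k(t-s)H_i(\ell_i(s))\dd s\dd t.
\]

\begin{lemma}\label{lem:diss}
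There are constants $\kappa,K$ such that, for all rate paths, all $i$ and all $t_1\ge t_0+\delta$,
\[
\int_{t_0}^{t_1}\bigl(\Psi_i(\ell_i(t))+\kappa\cld_i(t)\bigr)\dd t+\kappa\int_{t_1-\delta}^{t_1}\Phi_i(\ell_i(t))\dd t\le\int_{t_0}^{t_1}W_i(t)\dd t+K\clb_i(t_0,t_1).
\]
\end{lemma}

\begin{proof}
We drop the index $i$. Let $\chi_c:=1$ for $c>\lmb^*$ and $\chi_c:=-1$ for $c\le\lmb^*$.

{\it One flow and one level.} Fix $t$ and $c\in[a,m]$. Write $\tau=\tau_{\ell(t-\cdot)}$ and $b_c=b\wedge cd$. We claim that
\begin{equation}\label{eq:oneflow}
\chi_c\bigl(\tau(b)\wedge d-b_c/c\bigr)\ge-\int_0^{\tau(b_c)}h_c(\ell(t-u))\dd u.
\end{equation}
Note that $b_c=\int_0^{\tau(b_c)}\ell(t-u)\dd u$. If $\chi_c=1$, then
\[
\frac{b_c}c-\int_0^{\tau(b_c)}h_c(\ell(t-u))\dd u=\int_0^{\tau(b_c)}\Bigl(1\wedge\frac{\ell(t-u)}c\Bigr)\dd u\le\tau(b_c)\wedge\frac{b_c}c\le\tau(b)\wedge d.
\]
If $\chi_c=-1$ and $b\le cd$, then~\eqref{eq:oneflow} follows from $\tau(b)-b/c=\int_0^{\tau(b)}(1-\ell(t-u)/c)\dd u$. If $\chi_c=-1$ and $b>cd$, then $b_c/c=d$, and the left-hand side of~\eqref{eq:oneflow} is non-negative. This proves the claim.

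{\it Averaging over flows.} Put $k_c(x):=\eta\pr\{B\wedge cD>x\}$ and $\bar k_c(x):=\int_x^\infty k_c(u)\dd u$, so that $\bar k_c(0)=g(c)$. Integrating~\eqref{eq:oneflow} against $\eta\theta$ gives
\begin{equation}\label{eq:level0}
\chi_c\bigl(F\ell(t)-g(c)/c\bigr)\ge-V_c(t),\quad\text{where}\quad V_c(t):=\int_{-\infty}^tk_c(S(s,t))h_c(\ell(s))\dd s.
\end{equation}
Multiply this by $\ell(t)\ind\{h_c(\ell(t))>0\}$, and use that $\ell/c=1+\chi_ch_c(\ell)$ when $h_c(\ell)>0$. Since $\chi_c(g(c)-\Lmb^*)=|g(c)-\Lmb^*|$, we obtain, omitting the argument $t$,
\begin{equation}\label{eq:level}
\begin{split}
\chi_c\ind\{h_c(\ell)>0\}(\ell\,F\ell-\Lmb^*)\ge{}&\ind\{h_c(\ell)>0\}\,|g(c)-\Lmb^*|+\ind\{h_c(\ell)=0\}\,\ell V_c\\
&+\bigl[g(c)h_c(\ell)-\ell V_c\bigr].
\end{split}
\end{equation}

{\it Integration over time.} We have $\int_s^{t_1}\ell(t)k_c(S(s,t))\dd t=\bar k_c(0)-\bar k_c(S(s,t_1))$. By Fubini's theorem,
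\begin{equation}\label{eq:fubini}
\begin{split}
\int_{t_0}^{t_1}\bigl[\bar k_c(0)h_c(\ell)-\ell V_c\bigr]\dd t={}&\int_{t_0}^{t_1}\bar k_c(S(s,t_1))h_c(\ell(s))\dd s\\
&-\int_{t_0}^{t_1}\!\int_{-\infty}^{t_0}\ell(t)k_c(S(s,t))h_c(\ell(s))\dd s\dd t.
\end{split}
\end{equation}
Here $\ell(t)k_c(S(s,t))\le mk(t-s)$. By the choice of $\delta$, both $k_c(S(s,t))$ and $\bar k_c(S(s,t))$ are at least some $\kappa>0$ for $0\le t-s\le\delta$, uniformly in $c$.

{\it Integration over levels.} Integrate~\eqref{eq:level} against $\mathrm d\phi(c)\dd t$, and note that
\[
\int_a^m\chi_c\ind\{h_c(x)>0\}\dd\phi(c)=\phi(x).
\]
The first term on the right of~\eqref{eq:level} produces the integral in the definition of $\Psi$. The second produces at least $\kappa\int_{t_0}^{t_1}\cld\dd t$. By~\eqref{eq:fubini}, the third produces at least
\[
\kappa\int_{t_1-\delta}^{t_1}\Phi(\ell(s))\dd s-m\int_{t_0}^{t_1}\!\int_{-\infty}^{t_0}k(t-s)\Phi(\ell(s))\dd s\dd t.
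\]
This proves the lemma when $q^*=0$.

{\it The rate constraint.} Let $q^*>0$. Then $\lmb^*=m$, $\Lmb^*=g(m)$, $\chi_m=-1$ and $h_m(x)=1-x/m$. We saw that, for $c=m$ and $b>md$, the right-hand side of~\eqref{eq:oneflow} can be replaced by zero. So~\eqref{eq:level0} holds for $c=m$ with $k_m$ replaced by the smaller kernel $k^\circ(x):=\eta\pr\{x<B\le mD\}$. Define $\bar k^\circ$ and $V^\circ$ accordingly. Then $\bar k^\circ(0)=g(m)-m\gamma$, and
\[
\Lmb^*-\ell\,F\ell\ge g(m)h_m(\ell)-\ell V^\circ=\gamma(m-\ell)+\bigl[\bar k^\circ(0)h_m(\ell)-\ell V^\circ\bigr].
\]
Apply~\eqref{eq:fubini} with the kernel $k^\circ$, discard its non-negative first term, and multiply by $q^*$. Adding the result to the previous inequality supplies the $q^*$-terms of $W$, $\Psi$ and $H$.
\end{proof}

Since $H_i$ is bounded,
\begin{equation}\label{eq:bdry}
\clb_i(t_0,t_0+T)\le K\int_0^\infty k(u)(u\wedge T)\dd u.
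\end{equation}
The right-hand side is $o(T)$ as $T\to\infty$, and it is bounded under (S.1). If $\ell$ is a stationary random rate path, we may take expectations in Lemma~\ref{lem:diss}, divide by $t_1-t_0$ and let $t_1\to\infty$. This gives
\begin{equation}\label{eq:statdiss}
\ex\Psi_i(\ell_i(0))+\kappa\,\ex\cld_i(0)\le\ex W_i(0).
\end{equation}
Under (S.2), the term $\clb_i$ can be absorbed into the left-hand side.

\begin{lemma}\label{lem:absorb}
Assume \textup{(S.2)}. Then, for $x\in[a,m_i]$,
\begin{equation}\label{eq:coercive}
H_i(x)+(x-\lmb_i^*)^2\le K\Psi_i(x).
\end{equation}
If a random rate path satisfies $\sum_iW_i(t)\le R(t)$ for all $t$, where $R\ge0$ is a measurable process, then $\psi(t):=\sum_i\Psi_i(\ell_i(t))$ satisfies
\[
\sup_t\Bigl\|\int_t^{t+1}\psi(s)\dd s\Bigr\|_2\le K\sup_t\|R(t)\|_2.
\]
\end{lemma}

\begin{proof}
Drop the index $i$ for the moment. We have $\gamma>0$, and $g(c')-g(c)\ge\gamma(c'-c)$ for $c\le c'\le m$. Since $\phi$ is strictly increasing with $0<\phi'(\lmb^*)<\infty$,
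\[
|\phi(x)|\le K|x-\lmb^*|,\qquad|\phi(x)-\phi((x+\lmb^*)/2)|\ge\kappa|x-\lmb^*|.
\]
The first bound gives $\Phi(x)\le K(x-\lmb^*)^2$. Restrict the integral in $\Psi$ to the half of its range that is adjacent to $x$. The second bound then gives $\Psi(x)\ge\kappa(x-\lmb^*)^2+q^*\gamma(m-x)$, and~\eqref{eq:coercive} follows.

Let $T\ge\max(1,\delta)$ and $N:=\sup_t\|\int_t^{t+T}\psi(s)\dd s\|_2$, which is finite because $\psi$ is bounded. For $t_0\in[t-T,t]$, Lemma~\ref{lem:diss} with $t_1=t+T$ and~\eqref{eq:coercive} yield
\[
\int_t^{t+T}\psi(s)\dd s\le\int_{t-T}^{t+T}R(s)\dd s+K\int_0^\infty k(u)\int_\real\psi(s)\ind\{s\le t_0\le s+u\le t+T\}\dd s\dd u.
\]
Average over $t_0\in[t-T,t]$. The indicator vanishes unless $|s+u-t|\le T$, and its average is at most $1\wedge(u/T)$. By Minkowski's inequality,
\[
N\le2T\sup_t\|R(t)\|_2+2KN\int_0^\infty k(u)\bigl(1\wedge(u/T)\bigr)\dd u.
\]
The last integral tends to zero as $T\to\infty$, and $K$ does not depend on $T$. It remains to fix $T$ so large that the last term is at most $N/2$.
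\end{proof}

\subsection{Constancy of entire solutions}
\begin{proposition}\label{pr:entire}
\textup{(i)} A stationary random entire solution is a.s. constant, and all fixed points have the same bandwidth allocation.

\textup{(ii)} Under \textup{(S.1)} or \textup{(S.2)}, every entire solution is constant.
\end{proposition}

\begin{proof}
Let $y$ be an entire solution and $\ell=\lmb(y)$. By Lemma~\ref{lem:net}, $\sum_iW_i\le0$, whichever fixed point $z^*$ is used. If $\cld_i\equiv0$, then continuity and~\eqref{eq:Gamma}, applied in steps of length at most $\delta$, show that
\begin{equation}\label{eq:between}
\ell_i(s)\text{ lies between $\lmb_i^*$ and $\ell_i(t)$ for all }s\le t.
\end{equation}
In particular, $\ell_i$ is then monotone.

(i) Sum~\eqref{eq:statdiss} over $i$. By stationarity and continuity, a.s. $\cld_i\equiv0$ and $\Psi_i(\ell_i)\equiv0$ for all $i$. By~\eqref{eq:between}, $|\ell_i(t)-\lmb_i^*|$ is non-decreasing in $t$. Its mean is constant, so it is a.s. constant. Hence $\ell$ and $y$ are a.s. constant. Also, $\Psi_i(\ell_i)=0$ forces $g_i(\ell_i)=\Lmb_i^*$. Taking for $y$ any fixed point, we get $\Lmb(y)=\Lmb^*$.

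(ii) Under (S.2), Lemma~\ref{lem:absorb} with $R=0$ gives $\ell\equiv\lmb^*$.

Assume (S.1). Choose $t_n\to-\infty$ such that $y(t_n+\cdot)$ converges to an entire solution $\tilde y$, and let $\tilde\ell=\lmb(\tilde y)$. For every choice of $z^*$, Lemma~\ref{lem:diss} and~\eqref{eq:bdry} give $\sum_i\int_\real\cld_i(t)\dd t<\infty$. So the functions $\cld_i$ associated with $\tilde\ell$ vanish, and $\tilde\ell$ satisfies~\eqref{eq:between} for {\it every} fixed point $z^*$.

In particular, $\tilde\ell(t)$ has a limit as $t\to\infty$. By~\eqref{eq:F2}, so does $\tilde y(t)$, and that limit is a fixed point. Take it as $z^*$. Letting $t\to\infty$ in~\eqref{eq:between} shows that $\tilde\ell\equiv\lmb^*$.

With this $z^*$ we return to $y$. The function $\bar k(u):=\int_u^\infty k(s)\dd s$ is integrable by (S.1), and $\ell(t_n+\cdot)\to\lmb^*$ pointwise. By dominated convergence,
\begin{equation}\label{eq:vanish}
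\sup_{t\ge t_n}\clb_i(t_n,t)\le\int_0^\infty\bar k(u)H_i(\ell_i(t_n-u))\dd u\to0.
\end{equation}
Apply Lemma~\ref{lem:diss} on $[t_n,t]$, sum over $i$ and let $n\to\infty$. We find that $\int_{t-\delta}^t\Phi_i(\ell_i(s))\dd s=0$ for all $i$ and $t$. Thus $\ell\equiv\lmb^*$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stable}}
The claim about $\Lmb^*$ is part of Proposition~\ref{pr:entire}. Given an FMS, define the rate path $\ell(t):=\lmb(z(t))$ for $t>0$ and $\ell(t):=m$ for $t\le0$. By~\eqref{eq:fms}, the total variation norm of $\zeta_i(t)-\zeta_i^\ell(t)$ is at most
\[
\eps_i(t):=\zeta_i^0([at,\infty)\times[t,\infty))+\eta_i\ex\bigl((B_i/a\wedge D_i)-t\bigr)^+,
\]
which tends to zero. In particular, $|z_i(t)-F_i\ell(t)|\le\eps_i(t)$. By compactness, \eqref{eq:F2} and dominated convergence, every sequence $t_n\to\infty$ therefore has a subsequence along which
\begin{equation}\label{eq:omega}
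F\ell(t_n+\cdot)\to y,\qquad\ell(t_n+\cdot)\to\lmb(y),\qquad\zeta(t_n)\to\zeta^{\lmb(y)}(0)
\end{equation}
for some entire solution $y$. The first two limits are locally uniform. If $y$ is constant, the third limit belongs to $\cli$.

(i) Consider the occupation measures of $\{F\ell(t+\cdot)\colon0\le t\le T\}$, normalized by $T$. They live on a compact set. Each of their weak limits as $T\to\infty$ is shift-invariant and, by~\eqref{eq:omega}, is carried by the entire solutions. By Proposition~\ref{pr:entire}(i), it is carried by the constant ones. Hence $F\ell(t+\cdot)$ spends a fraction of time tending to one in any neighborhood of the set of constant entire solutions. By~\eqref{eq:omega}, if the neighborhood is small enough, then $\dist(\zeta(t),\cli)\le\eps$ at all sufficiently late such times.

(ii) This follows from~\eqref{eq:omega} and Proposition~\ref{pr:entire}(ii).

(iii) Choose $t_n\to\infty$ as in~\eqref{eq:omega}. The limit $y$ is constant, and we take it as $z^*$. Then~\eqref{eq:vanish} holds for this sequence. Under the present assumptions the functions $\eps_i$ are integrable. Lemmas~\ref{lem:net} and~\ref{lem:diss} give
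\[
\limsup_{t\to\infty}\sum_i\int_{t-\delta}^t\Phi_i(\ell_i(s))\dd s\le K\sum_i\Bigl(\int_{t_n}^\infty\eps_i(s)\dd s+\sup_{t\ge t_n}\clb_i(t_n,t)\Bigr),
\]
and the right-hand side tends to zero as $n\to\infty$. So every limit in~\eqref{eq:omega} has $\lmb(y)\equiv\lmb^*$, and $\zeta(t)\to\zeta^*$. \qed

\section{Proof of Theorems~\ref{th:fluid} and~\ref{th:stat}}\label{sec:pf_limit}
We first show that a large network observed at a late time is described by an entire solution.

\begin{lemma}\label{lem:late}
Assume \textup{(A.1), (A.2), (A$'$.3)} and \textup{(A.4)}. Suppose that either \textup{(a)} the networks are stationary and $t_r=0$, or \textup{(b)} \textup{(A.5)} holds and $t_r\to\infty$. Then every subsequence has a further subsequence along which $\cloz^r(t_r)\Rightarrow\zeta^{\lmb(y)}(0)$, where $y$ is a random entire solution. In case \textup{(a)}, $y$ is stationary.
\end{lemma}

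\begin{proof}
Move the time origin to $t_r$. In case (b), regard the network as empty before it starts. Let $\Xi_i^r$ put mass $1/r$ at the triple $(s,b,d)$ of arrival time, size and patience of each flow that arrives to route $i$. Let $O_n:=\{(s,b,d)\colon-n-d<s<n\}$.

By (A.4), the $D_i^r$ are uniformly integrable. Hence the mean measure of $\Xi_i^r$, restricted to $O_n$, converges weakly to the restriction of $\Xi_i:=\eta_i\,\mathrm ds\otimes\theta_i$, which is finite. Integrals of bounded functions over $O_n$ have variance $O(1/r)$. So $\Xi_i^r\to\Xi_i$ weakly on each $O_n$, in probability. In case (b), the scaled number of initial flows whose patience lasts beyond time $-n$ tends to zero in probability, by (A.5).

The functions $x^r(t):=\int_0^t\lmb(\oz^r(u))\dd u$ are uniformly Lipschitz, hence tight. Passing to a subsequence and using the Skorokhod representation, we may assume that the above limits hold a.s. for all $n$, and that $x^r\to x$ locally uniformly a.s. Fix such an outcome.

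A flow of age $u$ is present if $u<b/m_i\wedge d$, and absent if $u\ge d$. Therefore, for each $t$, all limit points of $\oz_i^r(t)$ lie in $[g_i(m_i)/m_i,\sigma_i]$. Thus $\lmb_i(\oz^r(t))\ge a$ for large $r$, and by Fatou's lemma $x$ is the primitive of a rate path $\ell$.

Apart from the initial flows, $\cloz_i^r(t)$ is the image of $\Xi_i^r$ under
\[
(s,b,d)\mapsto\bigl(b-x_i^r(t)+x_i^r(s),\ d-t+s\bigr),
\]
restricted to the points with $s\le t$ whose image lies in $\pos^2$. These points belong to $O_n$ for $n>|t|$. Since $x_i$ is strictly increasing, $\Xi_i$ does not charge the set where $s=t$, $b=x_i(t)-x_i(s)$ or $d=t-s$. The extended continuous mapping theorem gives $\cloz^r(t)\to\zeta^\ell(t)$, and so $\oz^r(t)\to y(t):=F\ell(t)$, for every $t$.

By dominated convergence, $x(t)=\int_0^t\lmb(y(u))\dd u$. So $\ell=\lmb(y)$ a.e., and $y$ is an entire solution. In case (a), the $x^r$ have stationary increments. Then so does $x$, and $y$ is stationary.
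\end{proof}

{\it Proof of Theorem~\ref{th:fluid}.} (i) Take two weak limit points in Proposition~\ref{pr:rrz}. Their initial states have the same law, so they can be coupled to start from the same state. By Theorem~\ref{th:unique}, they then coincide a.s. Hence the whole sequence converges, and so do the total masses.

(ii) It suffices to show that $\dist(\cloz^r(t_r),\zeta(t_r))\to0$ in probability along any subsequence on which $t_r$ is bounded or tends to infinity. The bounded case follows from (i), because the limit is continuous and deterministic. If $t_r\to\infty$, then $\cloz^r(t_r)\Rightarrow\zeta^*$ by Lemma~\ref{lem:late} and Proposition~\ref{pr:entire}(ii), while $\zeta(t_r)\to\zeta^*$ by Theorem~\ref{th:stable}. \qed

\medskip
{\it Proof of Theorem~\ref{th:stat}.} By Lemma~\ref{lem:late}, the laws of $\cloy^r$ are relatively compact, hence tight. By Proposition~\ref{pr:entire}(i), the entire solution in that lemma is a.s. constant, so every limit point a.s. belongs to $\cli$. Finally, $\Lmb(\cdot)$ is continuous at every fixed point and equals $\Lmb^*$ there. \qed

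\section{Proof of Theorem~\ref{th:rate}}\label{sec:pf_rate}
Consider the stationary $r$-th network on $\real$, and omit the superscript $r$. Let $\Omega_t$ be the event $\{\oz(t)\in(0,M]^I\}$. The population $Z_i(t)$ lies between two Poisson variables with means $rg_i(m_i)/m_i$ and $r\sigma_i$. So $\pr(\Omega_t^c)$ is exponentially small in $r$. Define a stationary rate path and its error process by
\[
\ell(t):=\begin{cases}\lmb(\oz(t))&\text{on }\Omega_t,\\ \lmb^*&\text{otherwise,}\end{cases}\qquad e(t):=\oz(t)-F\ell(t).
\]
Put $\alpha:=\|\ell(0)-\lmb^*\|_2$ and $\beta:=\|e(0)\|_2$, both of which are finite. Lemma~\ref{lem:rates}(i), and~\eqref{eq:F2} with Minkowski's inequality, give
\begin{equation}\label{eq:basic}
\|\ell(t)-\lmb^*\|\le K\|\oz(t)-z^*\|,\qquad
\Bigl\|\sup_{0\le t\le1}|F_i\ell(t)-z_i^*|\Bigr\|_2\le K\|\ell_i(0)-\lmb_i^*\|_2.
\end{equation}
For the second bound, note that the supremum is at most $K\int_{-\infty}^1\pr\{D_i>-s\}|\ell_i(s)-\lmb_i^*|\dd s$. In particular,
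\begin{equation}\label{eq:total}
\|\oz(0)-z^*\|_2\le K\alpha+\beta.
\end{equation}
We first bound $\alpha$ by a multiple of $\beta$. We then show that $e(0)$ is close to the fluctuation of an infinite-server queue.

\subsection{Fluctuations of the rates}
We use Hoffman's bound~\cite{Hoffman52}: for every matrix $P$ there is a constant $K$ such that, whenever the polyhedron $\{x\colon Px\le h\}$ is non-empty, its distance from any point $x$ is at most $K\|(Px-h)^+\|$.

\begin{lemma}\label{lem:alpha}
We have $\alpha\le K\beta$.
\end{lemma}

\begin{proof}
The multipliers at $z^*$ form a convex set. So we can choose $(p^*,q^*)$ such that, with $Q:=\{i\colon q_i^*>0\}$, all multipliers $(p',q')$ at $z^*$ have $q_i'=0$ for $i\notin Q$. Put
\[
w(t):=\sum\nolimits_{i\in Q}(m_i-\ell_i(t)),\qquad\omega:=\|w(0)\|_2.
\]
Since $\lmb_i^*=m_i$ for $i\in Q$, we have $w(t)\le K\|\ell(t)-\lmb^*\|$ and $\omega\le K\alpha$.

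{\it Routes in $Q$.} On $\Omega_t$, Lemma~\ref{lem:net} gives $\sum_iW_i(t)\le K\|e(t)\|$. Off $\Omega_t$, we have $W_i(t)=0$ for $i\notin Q$, and $W_i(t)\le0$ for $i\in Q$ by~\eqref{eq:F1}. So Lemma~\ref{lem:absorb} applies with $R=K\|e\|$. As $w\le K\psi$, it yields $\|\int_0^1w(t)\dd t\|_2\le K\beta$. By~\eqref{eq:basic}, $w(t)\le K\|F\ell(t)-z^*\|+K\|e(t)\|$. Stationarity, the Cauchy--Schwarz inequality and~\eqref{eq:basic} now give
\begin{equation}\label{eq:w}
\omega^2=\ex\int_0^1w(t)^2\dd t\le K\Bigl\|\int_0^1w(t)\dd t\Bigr\|_2\Bigl\|\sup_{0\le t\le1}\|F\ell(t)-z^*\|\Bigr\|_2+K\omega\beta\le K\alpha\beta.
\end{equation}

{\it Routes outside $Q$.} On $\Omega_0$, let $(p,q)$ be multipliers at $z=\oz(0)$. Substitute them in the linear equations~\eqref{eq:kkt} that define the multipliers at $z^*$. The residuals are
\[
\phi_i(\lmb_i(z)),\qquad p\cdot A(\Lmb(z)-\Lmb^*),\qquad q\cdot(\lmb(z)-\lmb^*).
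\]
By Lemma~\ref{lem:rates}, all are bounded in absolute value by $K\|z-z^*\|$. Hoffman's bound provides multipliers $(p',q')$ at $z^*$ with $\|p'-p\|\le K\|z-z^*\|$. Use them in~\eqref{eq:net1}, and use~\eqref{eq:net2} for $i\notin Q$. This gives
\[
\sum_{i\notin Q}W_i(0)\le K\|\oz(0)-z^*\|\Bigl(\|e(0)\|+\sum_{i\in Q}|\ell_i(0)F_i\ell(0)-\Lmb_i^*|\Bigr).
\]
The inequality is trivial off $\Omega_0$. By~\eqref{eq:basic}, the last sum has $L^2$-norm at most $K\omega$. Take expectations and apply~\eqref{eq:statdiss}, \eqref{eq:coercive} and~\eqref{eq:total}. We obtain
\[
\alpha^2\le\omega^2+\sum_{i\notin Q}\ex(\ell_i(0)-\lmb_i^*)^2\le\omega^2+K(\alpha+\beta)(\beta+\omega).
\]
If $\alpha\le\beta$, there is nothing to prove. Otherwise~\eqref{eq:w} turns this into $\alpha^2\le K\alpha\sqrt{\alpha\beta}$, and so $\alpha\le K\beta$.
\end{proof}

\subsection{The error process}
Let $Z_i^\circ$ be the number of flows that would be present on route $i$ at time zero if they were all served at the constant rate $\lmb_i^*$. It is Poisson with mean $rz_i^*$. Hence $e^\circ:=Z^\circ/r-z^*$ satisfies
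\begin{equation}\label{eq:poisson}
\kappa r^{-1/2}\le\|e^\circ\|_2\le Kr^{-1/2}.
\end{equation}
The actual rates depend on the arrivals, so we need an estimate that is uniform over rate histories. We obtain it by bracketing and dyadic peeling, which are standard devices for empirical processes~\cite{VW96}. A {\it bracket} $[f^-,f^+]$ is the set of functions between $f^-$ and $f^+$. Two classical facts are used.
\begin{itemize}
\item For any probability measure on $\real$ and any $\eps>0$, the non-decreasing functions from $\real$ to $[0,1]$ are covered by finitely many brackets of $L^1$-width at most $\eps$~\cite[Theorem~2.7.5]{VW96}.
\item A measurable stationary process $X$ satisfies $\|\sup_{u>0}u^{-1}\int_0^u|X(s)|\dd s\|_2\le K\|X(0)\|_2$ with an absolute constant $K$. This is the dominated ergodic theorem~\cite{Wiener39}.
\end{itemize}

\begin{lemma}\label{lem:error}
For every $\eps>0$, $\ \|e(0)-e^\circ\|_2\le\eps\alpha+o(r^{-1/2})$ as $r\to\infty$.
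\end{lemma}

\begin{proof}
It is enough to bound each coordinate by $K\eps\alpha+o(r^{-1/2})$, with $K$ independent of $\eps$. Fix a route and drop its index. The triples $(u,b,d)$ of age at time zero, size and patience form a Poisson process with intensity $r\eta\,\mathrm du\otimes\theta$. For a measurable function $f$ with $0\le f(b,d)\le d$, put
\[
\cln(f):=r^{-1}\#\{\text{points with }u<f(b,d)\}-\eta\la f,\theta\ra.
\]
Then $e^\circ=\cln(f^*)$, where $f^*(b,d):=b/\lmb^*\wedge d$.

{\it Brackets.} For $\rho>0$, let $\clh_\rho$ be the set of measurable $\mu\colon\nneg\to[0,m]$ such that $\int_0^u|\mu(s)-\lmb^*|\dd s\le\rho u$ for all $u$. By Lemma~\ref{lem:f}, each $f=f_\mu$ with $\mu\in\clh_\rho$ satisfies
\begin{equation}\label{eq:envelope}
0\le f(b,d)\le d,\qquad|f(b,d)-f^*(b,d)|\le\rho d/\lmb^*.
\end{equation}
We claim that these functions are covered by at most $n_\eps$ brackets with $\eta\la f^+-f^-,\theta\ra\le\eps\rho$, whose endpoints satisfy~\eqref{eq:envelope}, and where $n_\eps$ does not depend on $\rho$.

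Choose $T$ with $2\eta\ex[D\ind\{D>T\}]/\lmb^*\le\eps/2$. On $\{d>T\}$, use the bounds~\eqref{eq:envelope} themselves. On $\{d\le T\}$, the function $f_\mu$ does not change if we set $\mu=\lmb^*$ after time $T$. After this modification,
\[
\lmb^*\tau_\mu(b)-b=\int_0^{\tau_\mu(b)}(\lmb^*-\mu(s))^+\dd s-\int_0^{\tau_\mu(b)}(\mu(s)-\lmb^*)^+\dd s=\rho T\bigl(v_1(b)-v_2(b)\bigr),
\]
where $v_1$ and $v_2$ are non-decreasing with values in $[0,1]$. Cover such functions by finitely many brackets of width $\eps\lmb^*/(4\eta T)$ with respect to the law of $B$. Each pair of them gives a bracket for $\tau_\mu(b)\wedge d$. Truncating its endpoints to the range~\eqref{eq:envelope} does not increase its width, and the claim follows.

{\it A uniform bound.} Let $\rho_n:=m2^{-n}$ for $n\ge0$. Let $\xi_{n,j}$, $j\le2n_\eps$, be the variables $\cln(f)-\cln(f^*)$, where $f$ runs over the endpoints of the brackets at scale $\rho_n$. Each is $1/r$ times a difference of independent centered Poisson variables. With $\nu:=\eta\la|f-f^*|,\theta\ra\le K\rho_n$, its second moment is $\nu/r$ and its fourth moment is $3\nu^2/r^2+\nu/r^3$. Define $R\ge0$ by
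\[
R^2:=\sum_{n,j}\bigl((|\xi_{n,j}|-\eps\rho_n)^+\bigr)^2.
\]
The expectation of the $(n,j)$ term, multiplied by $r$, is at most $K\rho_n$. It is also at most $r\ex\xi_{n,j}^4/(\eps\rho_n)^2$, which tends to zero. By dominated convergence, $\|R\|_2=o(r^{-1/2})$. Since the count in $\cln(f)$ is monotone in $f$,
\begin{equation}\label{eq:uniform}
|\cln(f_\mu)-\cln(f^*)|\le\max_j|\xi_{n,j}|+\eps\rho_n\le R+2\eps\rho_n\quad\text{for all $n$ and all }\mu\in\clh_{\rho_n}.
\end{equation}

{\it The actual rates.} Now let $\mu(u)$ be the rate of the route in the stochastic network at time $-u$, and put
\[
\hat\rho:=\sup_{u>0}\frac1u\int_0^u|\mu(s)-\lmb^*|\dd s\le m.
\]
Choose $n$ with $\rho_n/2<\hat\rho\le\rho_n$ in~\eqref{eq:uniform}. This gives $|\cln(f_\mu)-e^\circ|\le R+4\eps\hat\rho$, which is also true if $\hat\rho=0$. As $\mu(u)=\ell(-u)$ on $\Omega_{-u}$, the dominated ergodic theorem gives $\|\hat\rho\|_2\le K\alpha+o(r^{-1/2})$. Finally, $\oz(0)=\cln(f_\mu)+\eta\la f_\mu,\theta\ra$. So Lemma~\ref{lem:f} and Minkowski's inequality give
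\[
\|e(0)-\cln(f_\mu)\|_2=\|\eta\la f_\mu,\theta\ra-F\ell(0)\|_2\le K\pr(\Omega_0^c)^{1/2}=o(r^{-1/2}).
\]
Combining the last three bounds completes the proof.
\end{proof}

{\it Proof of Theorem~\ref{th:rate}.} By Lemmas~\ref{lem:alpha} and~\ref{lem:error},
\[
\beta\le\|e^\circ\|_2+K\eps\beta+o(r^{-1/2}).
\]
For small $\eps$, this and~\eqref{eq:poisson} give $\beta\le Kr^{-1/2}$. The upper bound follows from~\eqref{eq:total} and Lemma~\ref{lem:alpha}. For the lower bound, Lemma~\ref{lem:error} with $\eps=1$ and~\eqref{eq:basic} give
\[
\|e^\circ\|_2\le\beta+\alpha+o(r^{-1/2})\le K\|\oz(0)-z^*\|_2+o(r^{-1/2}),
\]
and we use~\eqref{eq:poisson} again. \qed

\section*{Appendix}
{\it Proof of Lemma~\ref{lem:rates}.} (i) Local Lipschitz continuity in the open orthant is due to Reed \& Zwart~\cite{RZ14}. The uniform bound comes from a proximity argument of the kind used in separable convex optimization; compare~\cite{HS90}.

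Write $\lmb=\lmb(z)$ and $\lmb'=\lmb(z')$. Let $s=C-A\Lmb(z)$ and $s'=C-A\Lmb(z')$ be the unused capacities, and put $x:=(\lmb'-\lmb)\ast z'$. Then
\[
Ax+(s'-s)=A(\lmb\ast(z-z')).
\]
Consider the polyhedron of pairs $(\xi,\xi')$ that satisfy $A\xi+\xi'=0$ and lie coordinate-wise between $0$ and $(x,s'-s)$. It contains $0$, and its constraint matrix depends only on $A$. By Hoffman's bound, stated in Section~\ref{sec:pf_rate}, it contains a pair with $\|\xi-x\|\le K\|z-z'\|$. It remains to show that $\xi=0$.

Let $(p,q)$ be multipliers at $z$. If $\xi_i>0$, then $\lmb_i<\lmb_i'\le m_i$, so $q_i=0$. If $(A\xi)_j>0$, then $s_j>s_j'\ge0$, so $p_j=0$. Hence
\[
\sum\nolimits_i\clu_i'(\lmb_i)\xi_i=p\cdot A\xi+q\cdot\xi\le0.
\]
The same argument at $z'$, applied to $-\xi$, gives $\sum_i\clu_i'(\lmb_i')\xi_i\ge0$. Thus $\sum_i(\clu_i'(\lmb_i')-\clu_i'(\lmb_i))\xi_i\ge0$. A non-zero $\xi_i$ has the sign of $\lmb_i'-\lmb_i$, so by strict concavity it would contribute a negative term. Therefore $\xi=0$.

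(ii) If $p_j>0$, then link $j$ is saturated. Some route $i$ through it then has $\lmb_i(z)\ge C_j/(IM)$, and~\eqref{eq:kkt} gives $p_j\le\clu_i'(C_j/(IM))$. Also $q_i\le\clu_i'(m_i)$ for all $i$. So the multipliers are bounded. If $\lmb_i(z)<m_i$, then $\clu_i'(\lmb_i(z))=(A^\top p)_i$ is bounded. Since $\clu_i'(0+)=\infty$, the rate $\lmb_i(z)$ is bounded away from zero. \qed

\medskip
{\it Proof of Lemma~\ref{lem:f}.} Let $X$ and $X'$ be the primitives of $\mu$ and $\mu'$ that vanish at zero. Put $u=f_\mu(b,d)$ and $u'=f_{\mu'}(b,d)$. If $u<u'$, then $X(u)=b\ge X'(u')$, and so
\[
a(u'-u)\le X'(u')-X'(u)\le X(u)-X'(u).
\]
If $u'<u$, then $X'(u')=b\ge X(u)$, and so
\[
a(u-u')\le X'(u)-X'(u')\le X'(u)-X(u).
\]
In both cases the lemma follows from $u\le d$. \qed

\end{document}
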